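# A Short Proof of the NP-Completeness of Sunflower SEFE for Biconnected Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper concerns the *Simultaneous Embedding with Fixed Edges* (SEFE) of $k$ graphs, any two of which have the same intersection. The problem is NP-complete for every $k\ge 3$, even for biconnected graphs that intersect in a spanning tree [Angelini, Da Lozzo, and Neuwirth, TCS (2015)].

We give a short proof of this theorem. A single reduction from Betweenness covers all $k\geq 3$ and encodes each triple by two edges. The proof also gives more: the input graphs are series-parallel, and the tree has only two internal vertices, which is the minimum possible unless P = NP. The NP-completeness of Partitioned T-Coherent $k$-Page Book Embedding with $k-1$ biconnected graphs follows at once.

## 1 Introduction

Consider $k$ graphs with a common vertex set. A *simultaneous embedding with fixed edges* (SEFE) assigns a planar drawing to each of them, so that any two drawings agree on the vertices and on the edges that their graphs share. In the Sunflower SEFE problem, any two input graphs share the same *intersection graph* $G_\cap$, and the question is whether a SEFE exists. Such drawings let a viewer compare several relations on one set of objects; see [4] for a survey.

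For two graphs the problem is solvable in polynomial time. Fulek and Tóth [8] showed this for connected $G_\cap$, and a recent preprint of Fink, Pfretzschner, and Rutter [7] treats the general case. For three graphs, NP-completeness is due to Gassner *et al.* [9] and, in the sunflower setting, to Schaefer [13]. Angelini, Da Lozzo, and Neuwirth [2, Theorem 1] proved that Sunflower SEFE stays NP-complete for every $k\ge3$ when all the graphs are biconnected and $G_\cap$ is a spanning tree.

Their proof starts with a reduction from Betweenness in which $G_\cap$ has a cycle and only two of the three graphs are biconnected. The instance is then modified three times: to make the third graph biconnected, to break the cycle, and to increase $k$. The first modification introduces new gadgets and needs a second proof of correctness.

In this paper we prove the theorem in one step (Theorem 1). From [2] we take the use of Betweenness, and the idea of making two copies of the ground set per triple and synchronizing all copies by two matchings. The simplification comes from two changes.

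- All copies are attached to the two ends of a single common edge. Thus $G_\cap$ is a tree from the start, and its embeddings are just pairs of linear orders.
- An element $\beta$ lies between $\alpha$ and $\gamma$ exactly when the map $\alpha\mapsto\beta,\ \beta\mapsto\gamma$ preserves the order. Thus the triples are enforced by one more matching, and no triconnected gadget is needed.

Biconnectivity then costs one edge for each unmatched leaf. Table 1 compares the two proofs.

Gathering all copies in two places has precedents. The closest is the reduction of Angelini *et al.* [1] from Betweenness to Simultaneous Level Planarity with three graphs on two levels, which represents a triple by a five-vertex path. Depian *et al.* [5] use two disjoint common stars in a reduction from Bin Packing, to show hardness for three graphs whose union has bounded pathwidth. A different reduction, by Fink *et al.* [6], yields a common tree of bounded degree but needs unboundedly many graphs. None of these results is used below.

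| | Proof in [2] | This paper |
|---|---|---|
| $G_\cap$, for $m$ triples | a path carrying $3m+2$ stars | two stars with adjacent centers |
| A triple is enforced by | a triconnected gadget | two edges |
| Biconnectivity comes from | redesigned gadgets | one edge per unmatched leaf |
| Stages of the construction | four | one |

*Table 1. The two reductions from Betweenness.*

Sect. 2 fixes the terminology, Sect. 3 contains the proof, and Sect. 4 draws the consequence for book embeddings. Sect. 5 explains why the result is tight.

## 2 Preliminaries

Graphs are finite and simple. A planar drawing determines, at each vertex, a clockwise circular order of the incident edges, called its *rotation scheme*. A *planar embedding* of a connected graph is a choice of rotation schemes that arises from a planar drawing. A connected graph is *biconnected* if it has no cut-vertex. A graph is *series-parallel* if it has no $K_4$-minor. A *double star* is a tree with exactly two internal vertices.

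We use three standard facts.

**(F1)** *Graphs that pairwise intersect in the same spanning tree $T$ have a SEFE if and only if they have planar embeddings that induce the same embedding of $T$.* This is the simplest case of the characterization by Jünger and Schulz [11]. It holds for any number of graphs, because two planar drawings of a tree with the same rotation schemes differ by a homeomorphism of the plane.

**(F2)** *Let a graph consist of internally disjoint paths between two vertices $u$ and $v$. In every planar embedding, the clockwise order of the paths around $u$ equals their counterclockwise order around $v$. Every circular order of the paths occurs in some planar embedding.*

**(F3)** *Start from one edge and repeatedly add a path, with new internal vertices, between the ends of an existing edge. The resulting graph is biconnected and series-parallel.* We say that the new path is *parallel* to that edge.

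## 3 Sunflower SEFE

An instance $\langle A,C\rangle$ of Betweenness consists of a finite set $A$ and a list $C$ of triples $\langle\alpha_i,\beta_i,\gamma_i\rangle$, $i=1,\dots,m$, each made of three distinct elements of $A$. A *solution* is a linear order $<$ on $A$ that places each $\beta_i$ between $\alpha_i$ and $\gamma_i$. Equivalently,

$$\alpha_i<\beta_i\iff\beta_i<\gamma_i\qquad\text{for } i=1,\dots,m.\tag{1}$$

Deciding whether a solution exists is NP-complete [12].

**Theorem 1.** *For every $k\ge3$, Sunflower SEFE is NP-complete for $k$ biconnected graphs whose intersection graph is a spanning tree. This holds even if the graphs are series-parallel and the tree is a double star.*

*Proof.* By (F1), planar embeddings of the $k$ graphs form a certificate, so the problem is in NP.

For the hardness, let $\langle A,C\rangle$ be an instance of Betweenness. Repeat triples so that $m\ge k-1$, and add to $A$ two elements $\bot$ and $\top$ that occur in no triple. Neither change affects the answer.

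**Construction.** The tree $T$ consists of an edge $(u,v)$, a set $X$ of leaves adjacent to $u$, and a set $Y$ of leaves adjacent to $v$, where

$$X=\{x_i^a : 1\le i\le m,\ a\in A\},\qquad Y=\{y_i^a : 1\le i\le m,\ a\in A\}.$$

Define $k$ matchings between $X$ and $Y$:

$$
\begin{aligned}
M_s&=\{(x_i^a,\,y_{i+s}^a) : 1\le i\le m-s,\ a\in A\}\qquad (s=0,\dots,k-2),\\
M_*&=\{(x_i^{\alpha_i},\,y_i^{\beta_i}),\ (x_i^{\beta_i},\,y_i^{\gamma_i}) : 1\le i\le m\}.
\end{aligned}
$$

The input graphs are $G_0,\dots,G_{k-2},G_*$. Each consists of $T$, the matching with the same subscript, and one *padding edge* for each leaf that this matching leaves unmatched:

- In $G_s$, the unmatched leaves $x_i^a$ (those with $i>m-s$) are joined to $x_{m-s}^{\top}$, and the unmatched leaves $y_i^a$ (those with $i\le s$) are joined to $y_{s+1}^{\bot}$.
- In $G_*$, the unmatched leaves in $X$ are joined to $v$, and those in $Y$ are joined to $u$.

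The construction takes polynomial time.

Each graph is biconnected and series-parallel by (F3). Indeed, each matching edge $(x,y)$ gives a path $(u,x,y,v)$ parallel to $(u,v)$. After that, each unmatched leaf is the middle vertex of a path parallel to $(u,x_{m-s}^\top)$, to $(v,y_{s+1}^\bot)$, or to $(u,v)$.

Any two of the graphs intersect exactly in $T$, because an edge outside $T$ determines its graph. An edge $(x_i^a,y_j^b)$ can lie only in $G_{j-i}$ if $a=b$, and only in $G_*$ if $a\ne b$. An edge of $G_s$ within $X$ has smaller subscript $m-s$, and one within $Y$ has larger subscript $s+1$, while $G_*$ has no such edges. Padding edges at $u$ or $v$ occur only in $G_*$.

An embedding of $T$ amounts to a linear order on $X$ and a linear order on $Y$, both written $\prec$. To obtain them, start at the edge $(u,v)$, and read $X$ clockwise around $u$ and $Y$ counterclockwise around $v$. Call a matching *monotone* if any two of its edges $(x,y)$ and $(x',y')$ satisfy $x\prec x'\iff y\prec y'$.

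**From a SEFE to a solution.** Assume that the graphs have a SEFE, and let $\prec$ describe its embedding of $T$. Every one of the $k$ matchings is monotone, by (F2) applied to the three paths $(u,v)$, $(u,x,y,v)$, and $(u,x',y',v)$. For $M_0$ and $M_1$ this says that, for distinct $a,b\in A$,

$$x_i^a\prec x_i^b\iff y_i^a\prec y_i^b\quad(i\le m),\qquad\quad x_i^a\prec x_i^b\iff y_{i+1}^a\prec y_{i+1}^b\quad(i<m).$$

Hence all $2m$ copies of $A$ are ordered according to one linear order $<$ on $A$. As $M_*$ is monotone, for each $i$ we get

$$\alpha_i<\beta_i\iff x_i^{\alpha_i}\prec x_i^{\beta_i}\iff y_i^{\beta_i}\prec y_i^{\gamma_i}\iff\beta_i<\gamma_i .$$

This is (1), so $<$ is a solution.

**From a solution to a SEFE.** Assume that $<$ is a solution. Since $\bot$ and $\top$ occur in no triple, we may take $\bot$ to be first and $\top$ to be last. Order both $X$ and $Y$ lexicographically: first by subscript, then by superscript according to $<$.

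Each $M_s$ is monotone, since it adds $s$ to all subscripts and keeps the superscripts. The matching $M_*$ is monotone too: edges of different triples are ordered by their subscripts on both sides, and for the two edges of one triple the condition is (1). By (F1), it suffices to give each graph a planar embedding that induces $\prec$.

For each graph, list the edge $(u,v)$ first, followed by the paths $(u,x,y,v)$ through its matching edges in increasing order of $x$. By monotonicity, this is also the increasing order of $y$.

- For $G_*$, insert the paths $(u,x,v)$ through the unmatched leaves of $X$ into the list, after $(u,v)$, so that $X$ appears in increasing order. These paths contain no leaf of $Y$, so the order on $Y$ is unaffected. Insert the paths $(u,y,v)$ in the same way. The list now covers $G_*$, and (F2) gives the embedding.
- For $G_s$, embed the listed paths by (F2). The unmatched leaves of $X$ are exactly those after $x_{m-s}^\top$. Draw their paths $(u,x,x_{m-s}^\top)$ as nested curves alongside the edge $(u,x_{m-s}^\top)$, leaving $u$ just after this edge and in the order $\prec$. Likewise, the unmatched leaves of $Y$ are exactly those before $y_{s+1}^\bot$. Draw their paths alongside $(v,y_{s+1}^\bot)$, leaving $v$ just before this edge and in the order $\prec$.

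All these embeddings are planar and induce $\prec$, so the graphs have a SEFE. $\square$

## 4 Partitioned T-Coherent $k$-Page Book Embedding

An instance of this problem, abbreviated PTBE-$k$ [3], consists of a tree $T$ and sets $E_1,\dots,E_k$ of edges between leaves of $T$. It is positive if $T$ has a planar embedding such that, in the circular order of the leaves around $T$, no two edges of the same set have alternating endpoints.

The same construction gives the following result, whose case $k=3$ contains Theorem 2 of [2].

**Corollary 1.** *For every $k\ge3$, PTBE-$k$ is NP-complete even if $T$ is a double star and $k-1$ of the graphs $T\cup E_i$ are biconnected.*

*Proof.* An embedding of $T$ is a certificate, so the problem is in NP.

Cutting the sphere along a drawing of $T$ leaves a disk on whose boundary each leaf appears once. Chords of a disk can be drawn without crossings exactly when no two of them alternate. So, for pairwise disjoint sets $E_i$, the instance is positive if and only if the graphs $T\cup E_i$ have a SEFE (compare [3]).

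Now delete the padding edges of $G_*$ from the instance of Theorem 1. All remaining edges outside $T$ join two leaves, and $G_0,\dots,G_{k-2}$ are still biconnected. The reduction remains correct, because deleting edges preserves a SEFE, and only $T$ and the matchings were used to obtain a solution from a SEFE. $\square$

## 5 Conclusions

We have shown that the hardness of Sunflower SEFE for biconnected graphs with a common spanning tree comes from three matchings between the two sides of a double star.

Unless P = NP, neither the number of graphs nor the number of internal vertices of the tree can be lowered. Two graphs with a connected intersection graph can be tested in polynomial time [8]. If the tree is a star, then biconnectivity forces the remaining edges of each graph to form a connected graph on all the leaves, and Hoske [10] solves this case in polynomial time (see also [2, Sect. 4]).

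In Corollary 1 one graph loses its biconnectivity, because its padding edges end at internal vertices of $T$. Our construction does not settle PTBE-$k$ when all $k$ graphs are biconnected.

## References

1. P. Angelini, G. Da Lozzo, G. Di Battista, F. Frati, M. Patrignani, I. Rutter. Beyond level planarity. In *Graph Drawing 2016*. arXiv:1510.08274.
2. P. Angelini, G. Da Lozzo, D. Neuwirth. Advancements on SEFE and partitioned book embedding problems. *Theoretical Computer Science* 575, 71–89, 2015. Numbering follows arXiv:1311.3607.
3. P. Angelini, G. Di Battista, F. Frati, M. Patrignani, I. Rutter. Testing the simultaneous embeddability of two graphs whose intersection is a biconnected or a connected graph. *Journal of Discrete Algorithms* 14, 150–172, 2012.
4. T. Bläsius, S. G. Kobourov, I. Rutter. Simultaneous embedding of planar graphs. In *Handbook of Graph Drawing and Visualization*, Chapter 11. CRC Press, 2013.
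5. T. Depian, S. D. Fink, A. Firbas, R. Ganian, M. Pfretzschner, I. Rutter. Ramsey meets simultaneous planarity: vertex integrity and pathwidth. arXiv:2610.16392, 2026.
6. S. D. Fink, M. Pfretzschner, I. Rutter. Parameterized complexity of simultaneous planarity. In *Graph Drawing 2023*. arXiv:2308.11401.
7. S. D. Fink, M. Pfretzschner, I. Rutter. A polynomial-time algorithm for 2-SEFE. arXiv:2612.28657, 2026.
8. R. Fulek, C. D. Tóth. Atomic embeddability, clustered planarity, and thickenability. *Journal of the ACM* 69(2), 2022.
9. E. Gassner, M. Jünger, M. Percan, M. Schaefer, M. Schulz. Simultaneous graph embeddings with fixed edges. In *WG 2006*.
10. D. Hoske. *Book Embedding with Fixed Page Assignments*. Bachelor thesis, Karlsruhe Institute of Technology, 2012.
11. M. Jünger, M. Schulz. Intersection graphs in simultaneous embedding with fixed edges. *Journal of Graph Algorithms and Applications* 13(2), 205–218, 2009.
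12. J. Opatrny. Total ordering problem. *SIAM Journal on Computing* 8(1), 111–114, 1979.
13. M. Schaefer. Toward a theory of planarity: Hanani–Tutte and planarity variants. *Journal of Graph Algorithms and Applications* 17(4), 367–440, 2013.
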